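\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\tP{\tilde{\mathbb{P}}}
\def\tE{\tilde{\mathbb{E}}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pte}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}

\begin{document}
\title{Exact survival asymptotics and the Yaglom limit for weakly subcritical branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a weakly subcritical branching process in random environment, let $\alpha_k$ be the limiting ratio of the survival probabilities from $k$ particles and from one particle. Bansaye conjectured that $\alpha_k$ has order $k^\alpha\log k$, where $\alpha\in(0,1)$ is the tilting exponent, and asked whether the Yaglom limit depends on $k$. We settle both problems. In the non-lattice case, assuming only a finite mean offspring number, we prove that $\alpha_k$ exists and that $\alpha_k/(k^\alpha\log k)$ converges to a positive limit. This limit is finite if and only if an $x\log^2x$ condition holds. The Yaglom limit exists and is the same for all $k$, and we identify its domain of attraction. In the lattice case, under the $x\log^2x$ condition, the conjectured order is still correct, but the Yaglom limit either depends on $k$ or fails to exist.
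\end{abstract}
\begin{key}
Branching process in random environment. Survival probability. Yaglom distribution. Ratio limit theorem. Regular variation.
\end{key}
\begin{ams}
60J80, 60K37, 60G50.
\end{ams}

\section{Introduction}

Let $f_0,f_1,\dots$ be independent copies of a random probability generating function (p.g.f.) $f$, and put $m=f'(1)$. In the associated branching process in random environment (BPRE) $(Z_n)_{n\geq0}$, given the environment, each particle of generation $n$ independently has a number of children with p.g.f.\ $f_n$. We write $\P_k$ when $Z_0=k$, and $\P_\mu$ when $Z_0$ has law $\mu$ and is independent of the environment.

This paper concerns the weakly subcritical (WS) regime, where $\theta\mapsto\E(m^\theta)$ reaches its minimum $\gamma$ at a point $\alpha\in(0,1)$. When the offspring laws satisfy second moment conditions, $\P_1(Z_n>0)$ has order $n^{-3/2}\gamma^n$ and the process conditioned on survival has a limit law; see Guivarc'h and Liu \cite{GL} and Geiger, Kersting and Vatutin \cite{GKV}. Afanasyev, B\"oinghoff, Kersting and Vatutin \cite{ABKV} weakened these conditions, still requiring finite offspring variances, and allowed stable domains of attraction for the tilted law of $\log m$.

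Bansaye \cite{B} studied the influence of the initial population through
$$\alpha_k=\lim_{n\to\infty}\frac{\P_k(Z_n>0)}{\P_1(Z_n>0)}.$$
His Theorem 2 gives $\alpha_k=k$ in the other two subcritical regimes, and $\alpha_k\leq M_+k^\alpha\log k$ in the (WS) regime. It gives a matching lower bound when $\alpha<1/2$ and $f''(1)/f'(1)$ is bounded, and he conjectured this bound for all $\alpha$. He also asked whether the Yaglom limit depends on $k$, and whether its functional equation determines it. The first question is still listed as open by Li, Zheng and Zhou \cite{LZZ}, who prove independence of the initial state for stable continuous-state branching processes in a Brownian environment. For that explicitly solvable model, Li \cite{Li} has found all the quasistationary distributions and their domains of attraction.

In Section 3.1 we obtain the exact behavior of $\alpha_k$ when $\log m$ is non-lattice. We always have $\alpha_k/(k^\alpha\log k)\to A\in(0,\infty]$, and $A$ is finite exactly when
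\begin{equation}\tag{M}\label{M}
\E_1\big(f_0'(1)^{\alpha-1}Z_1(\log^+Z_1)^2\big)<\infty .
\end{equation}
The same condition is necessary and sufficient for $\P_1(Z_n>0)$ to have order $n^{-3/2}\gamma^n$. It thus plays the part that the $x\log x$ condition plays for subcritical Galton--Watson processes \cite{HSV}. In Section 3.2 we deduce the limit law of the number of surviving families. In Section 3.3 we show that the Yaglom limit exists and does not depend on $k$, whether or not (M) holds. Section 3.4 treats lattice environments, where this independence is false.

Several ideas in the proofs come from other settings. The ratio limit theorem rests on a pattern exchange like the one Kesten used for self-avoiding walks \cite{K63}. Passing from a ratio limit and the uniqueness of a harmonic function to a Yaglom limit follows the scheme of \cite{K95}. Regular variation and the logarithmic factor are obtained from a Poisson equation for a centered walk, as in the work of Durrett and Liggett on the smoothing transform \cite{DL}. Conditions of $x\log^2x$ type are known for the derivative martingale of branching random walks \cite{AS,Chen} and for continuous-state branching in L\'evy environments \cite{BPS}.

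\section{Preliminaries}

Our standing assumptions are
\begin{equation}\tag{WS}
m>0\ \text{a.s.},\qquad \E(m)<\infty,\qquad -\infty\leq\E(\log m)<0<\E(m\log m)\leq\infty .
\end{equation}
They imply that $\theta\mapsto\E(m^\theta)$ has a unique minimizer $\alpha\in(0,1)$ on $[0,1]$, and that $\gamma=\E(m^\alpha)<\min(1,\E(m))$. Put
$$X=\log m,\qquad X_i=\log f_i'(1),\qquad S_n=X_0+\dots+X_{n-1},\qquad L_n=\min_{0\leq i\leq n}S_i .$$
Under $\tP$, the environments are iid with law $\gamma^{-1}g'(1)^\alpha\,\P(f\in\mathrm dg)$. Then $\E(Y)=\gamma^n\tE(e^{-\alpha S_n}Y)$ for any nonnegative function $Y$ of $f_0,\dots,f_{n-1}$, and
\begin{equation}\label{tilt}
\tE(X)=0,\qquad \sigma^2:=\tE(X^2)\in(0,\infty),\qquad \tE\big(e^{-\alpha X}+e^{(1-\alpha)X}\big)<\infty .
\end{equation}

We call $X$ \emph{lattice} if $X\in a+\lambda\Z$ a.s.\ for some $a\in\R$ and $\lambda>0$. We then take $\lambda$ maximal, and call the lattice \emph{centered} if $a\in\lambda\Z$.

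Given $f(s)=\sum_jq_js^j$, let $\hat\xi$ have the size-biased law $(jq_j/m)_{j\geq1}$. Condition (M) says that $\tE(\log^2\hat\xi)<\infty$. It follows from the hypothesis $\E(f''(1)/m^{1-\alpha})<\infty$ made in \cite{B,GKV}. By Jensen's inequality, it also follows from Assumption A3 of \cite{ABKV}.

A function $\psi$ on $[0,1]$ or $[0,\infty)$ is \emph{admissible} if it is concave and nondecreasing, vanishes at $0$ and is positive elsewhere. This class is stable under composition, and its members satisfy
\begin{equation}\label{conc}
\min(1,y)\leq\psi(yt)/\psi(t)\leq\max(1,y).
\end{equation}
The following functions on $[0,1]$ are admissible:
$$\varphi(t)=1-f(1-t),\qquad \Phi_n=\varphi_0\circ\dots\circ\varphi_{n-1},\qquad \chi_k(t)=1-(1-t)^k,$$
where $\varphi_i$ is built from $f_i$. We have $\Phi_n(t)/t\uparrow e^{S_n}$ as $t\downarrow0$. Since also $\Phi_n(t)\leq\Phi_i(1)$ for $i\leq n$,
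\begin{equation}\label{first}
\Phi_n(t)\leq\min(te^{S_n},e^{L_n}).
\end{equation}
The deviation of $\varphi$ from linearity is measured by
$$\delta(t):=1-\frac{\varphi(t)}{mt}=\E\Big(1-\frac{1-(1-t)^{\hat\xi}}{t\hat\xi}\ \Big|\ f\Big),$$
and this formula gives
\begin{equation}\label{delta}
\tfrac12\P(t\hat\xi\geq2\mid f)\leq\delta(t)\leq\E\big(\min(1,t\hat\xi)\mid f\big).
\end{equation}

Our main object is
$$u_n(k,t)=\E_k\big(1-(1-t)^{Z_n}\big)=\E\big(\chi_k(\Phi_n(t))\big).$$
It is concave and nondecreasing in each variable, and $u_n(k,1)=\P_k(Z_n>0)$. Splitting off the first or the last $r$ generations gives
\begin{equation}\label{rec}
u_{n+r}(k,t)=\E_k\big(u_n(Z_r,t)\big)=\E\big(u_n(k,\Phi_r(t))\big).
\end{equation}
For a law $\mu$ on $\N^*=\{1,2,\dots\}$, we define $\chi_\mu$ and $u_n(\mu,t)$ by averaging over $k$.

\section{Weak subcriticality with several ancestors}

\subsection{Survival probabilities}

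\begin{Thm}\label{surv}
Assume that $X$ is non-lattice.

(i) The limit $\alpha_k$ exists for every $k$, and $(\alpha_k)$ is regularly varying with index $\alpha$.

(ii) The following limits exist:
$$A=\lim_{k\to\infty}\frac{\alpha_k}{k^\alpha\log k}\in(0,\infty],\qquad c=\lim_{n\to\infty}\frac{\P_1(Z_n>0)}{n^{-3/2}\gamma^n}\in[0,\infty).$$

(iii) The three conditions $A<\infty$, $c>0$ and (M) are equivalent.
\end{Thm}

In particular, under the hypotheses of \cite{B}, we have $\alpha_k\sim Ak^\alpha\log k$ with $0<A<\infty$ in the non-lattice case, for every $\alpha\in(0,1)$. Formula (\ref{A}) below expresses $A$ as an integral.

\subsection{Number of surviving families}

Let $N_n$ be the number of initial particles that have descendants in generation $n$. When $\alpha<1/2$ and $f''(1)/f'(1)$ is bounded, Theorem 4 of \cite{B} shows that its conditional law stays tight as $k$ grows. In fact it converges to a Sibuya distribution, and these restrictions are not needed.

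\begin{Cor}\label{sib}
If $X$ is non-lattice, then for every $l\geq1$,
$$\lim_{k\to\infty}\lim_{n\to\infty}\P_k(N_n=l\mid Z_n>0)=\frac{\alpha\,\Gamma(l-\alpha)}{\Gamma(1-\alpha)\,l!}.$$
\end{Cor}

\subsection{The Yaglom distribution}

\begin{Thm}\label{yag}
Assume that $X$ is non-lattice.

(i) There is exactly one p.g.f.\ $G$ such that $G(0)=0$ and
$$\E\big(G(f(s))\big)=\gamma G(s)+1-\gamma\qquad(0\leq s\leq1).$$
We denote by $\Upsilon$ a random variable with this p.g.f.

(ii) Let $\mu$ be a law on $\N^*$. Then $\P_\mu(Z_n\in\cdot\mid Z_n>0)$ converges weakly to the law of $\Upsilon$ if and only if $\E_\mu(Z_0^\theta)<\infty$ for all $\theta<\alpha$. In particular, the Yaglom limit from $k$ particles exists and does not depend on $k$.

(iii) The tail of $\Upsilon$ is regularly varying with index $-\alpha$, and
$$B=\lim_{x\to\infty}\frac{\P(\Upsilon>x)}{x^{-\alpha}\log x}$$
exists in $(0,\infty]$. It is finite if and only if (M) holds, and in that case
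$$ABc=\frac{1}{\alpha\sigma^3}\sqrt{\frac2\pi}.$$
\end{Thm}

The criterion in (ii) is the one found in \cite{Li} for the Brownian model. The proofs of (i) and (ii) do not use $\E(m)<\infty$. They only need some $\alpha\in(0,1)$ with $\E(m^\alpha|X|)<\infty$ and $\E(m^\alpha X)=0$, so they also cover the stable setting of \cite{ABKV}.

\subsection{Lattice environments}

\begin{Thm}\label{lat}
Assume that $X$ is lattice and that (M) holds.

(i) There are $M_-,M_+\in(0,\infty)$ such that, for every $k\geq2$, all limit points of $\P_k(Z_n>0)/\P_1(Z_n>0)$ lie between $M_-k^\alpha\log k$ and $M_+k^\alpha\log k$.

(ii) If the lattice is centered, then for every $k$ the limit $\alpha_k$ exists and $\P_k(Z_n\in\cdot\mid Z_n>0)$ converges weakly to the law of some $\Upsilon_k$. The laws of the $\Upsilon_k$ are not all equal.

(iii) If the lattice is not centered, then for all large $k$ the laws $\P_k(Z_n\in\cdot\mid Z_n>0)$ do not converge.
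\end{Thm}

For example, take Poisson offspring with mean $1/2$, $1$ or $2$, with respective probabilities $1/2$, $1/4$, $1/4$. This BPRE satisfies the (WS) hypotheses of \cite{B}, and its Yaglom limit depends on $k$. If $m$ takes only two values, the lattice is never centered and (iii) applies. We make no claim about lattice environments for which (M) fails.

\section{Proofs}

Constants $C$ may change from line to line. We start with two lemmas on the decay of $u_n$. The first one yields in particular the exponential rate $\gamma$, which is classical \cite{DH}.

\begin{Lem}\label{blocks}
Let $0<\theta<\alpha$ and $b=-\E(Xm^\theta)/\E(m^\theta)>0$. There exist $\rho>\gamma$, $r\geq1$ and $v\in(0,1]$ such that
$$\P\big(\Phi_{rj}(1)\geq ve^{-brj}\big)\geq(\rho e^{\theta b})^{rj}\qquad(j\geq1).$$
Moreover, $u_n(\mu,t)\geq\gamma^ne^{-o(n)}$ for every $\mu$ and every $t\in(0,1]$.
\end{Lem}

\begin{proof}
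Under the law $\P^\theta$ tilted by $m^\theta$, the variable $X$ has mean $-b$ and finite positive variance. We have
$$\P(S_r>-br)\geq\E(m^\theta)^r\,e^{\theta br-\theta\sqrt r}\ \P^\theta(0<S_r+br<\sqrt r).$$
Choose $\rho\in(\gamma,\E(m^\theta))$. By the central limit theorem, the right-hand side exceeds $(\rho e^{\theta b})^r$ for some $r$. Since $\Phi_r(v)/v\uparrow e^{S_r}$, we can fix $v$ with $\P(\Phi_r(v)\geq e^{-br}v)\geq(\rho e^{\theta b})^r$. On this event, concavity gives $\Phi_r(w)\geq e^{-br}w$ for all $w\leq v$. Requiring the event in $j$ consecutive blocks proves the first claim.

It follows that $u_{rj}(1,1)\geq v(\gamma e^{-b})^{rj}$. Now $u_n(1,1)$ is nonincreasing in $n$, $b\to0$ as $\theta\uparrow\alpha$, and $u_n(\mu,t)\geq t\,u_n(1,1)$. This gives the second claim.
\end{proof}

\begin{Lem}\label{ratio}
Let $X$ be non-lattice and let $\E_\mu(Z_0^\theta)<\infty$ for all $\theta<\alpha$. Then $u_{n+1}(\mu,t)/u_n(\mu,t)\to\gamma$ for every $t\in(0,1]$.
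\end{Lem}

\begin{proof}
Put $W_n=e^{-\alpha S_n}\chi_\mu(\Phi_n(t))$, so that $\tE(W_n)=\gamma^{-n}u_n(\mu,t)$. For $\alpha/2<\theta<\alpha$, we have $\chi_\mu(w)\leq w^\theta\E_\mu(Z_0^\theta)$. Hence (\ref{first}) gives $W_n\leq C_\theta\max(1,e^{-(\alpha-\theta)S_n})$, and
$$\tE(W_n^2)\leq C_\theta^2\big(1+[\E(m^{2\theta-\alpha})/\gamma]^n\big).$$
Letting $\theta\uparrow\alpha$ and using Lemma \ref{blocks}, we get
\begin{equation}\label{subexp}
\tE(W_n)\geq e^{-o(n)},\qquad \tE(W_n^2)\leq e^{o(n)}.
\end{equation}

Fix $\eps>0$. There is $r\geq1$ such that $\tP(|S_j|<\eps)>0$ for both $j=r$ and $j=r+1$. Indeed, this property depends only on the null sets of the law of $X$. That law is equivalent to a centered non-lattice law with finite variance, to which Stone's local limit theorem applies. Choose $v\in(0,1]$ so small that the two events
$$\mathcal B_j=\{|S_j|<\eps,\ \Phi_j(v)\geq e^{-\eps}v\},\qquad j\in\{r,r+1\},$$
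have positive probability. On $\mathcal B_j$ we have $e^{-\eps}\leq\Phi_j(w)/w\leq e^\eps$ for all $0<w\leq v$. Choose also $q\geq1$ with $p:=\tP(S_q\leq\log v)>0$.

Consider an environment of length $n+j$. Say that $i\in\{0,\dots,n-q\}$ is \emph{marked} if the block $(f_i,\dots,f_{i+j-1})$ satisfies $\mathcal B_j$ and $X_{i+j}+\dots+X_{i+j+q-1}\leq\log v$. Let $I_j$ be the number of marked indices.

If $i$ is marked, then by (\ref{first}) the argument received by this block in the composition $\Phi_{n+j}(t)$ is at most $v$. Apply (\ref{conc}) to $\chi_\mu\circ\Phi_i$. It shows that deleting the block changes $W_{n+j}$ by a factor in $[e^{-2\eps},e^{2\eps}]$. The block is independent of the $n$ remaining environments, so
\begin{equation}\label{swap}
e^{-2\eps}\Sigma_n\leq\frac{\tE(W_{n+j}I_j)}{\tP(\mathcal B_j)}\leq e^{2\eps}\Sigma_n,\qquad
\Sigma_n:=\sum_{i=0}^{n-q}\tE\big(W_n;\,S_{i+q}-S_i\leq\log v\big).
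\end{equation}
Note that $\Sigma_n$ does not depend on $j$.

Changing one environment changes $I_j$ by at most $j+q$. By Azuma's inequality, $\tP(|I_j/n-p\,\tP(\mathcal B_j)|>\eta)$ is exponentially small in $n$ for each $\eta>0$. The Cauchy--Schwarz inequality and (\ref{subexp}) then give
$$\tE(W_{n+j}I_j)\sim np\,\tP(\mathcal B_j)\,\tE(W_{n+j}).$$
Comparing $j=r$ and $j=r+1$ in (\ref{swap}), we find that all limit points of $\tE(W_{n+1})/\tE(W_n)$ lie in $[e^{-4\eps},e^{4\eps}]$. Let $\eps\to0$.
\end{proof}

\subsection{Proofs of Sections 3.1--3.3: existence of the limits}

In Sections 4.1 and 4.2, $X$ is non-lattice. We consider two classes of admissible functions on $[0,\infty)$, both normalized to equal $1$ at $1$.
\begin{itemize}
\item $\mathcal K$ consists of those $h$ that are affine between consecutive integers and satisfy $\E_k(h(Z_1))=\gamma h(k)$ for all $k\geq1$.
\item $\mathcal H$ consists of those $H$ that equal $1$ on $[1,\infty)$ and satisfy $\E(H(\varphi(t)))=\gamma H(t)$ for all $t\in(0,1]$.
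\end{itemize}

\begin{Lem}\label{rv}
Let $h\in\mathcal K$ and $H\in\mathcal H$. Locally uniformly in $y>0$, we have $h(sy)/h(s)\to y^\alpha$ as $s\to\infty$, and $H(sy)/H(s)\to y^\alpha$ as $s\to0$.
\end{Lem}

\begin{proof}
These rescaled functions are concave and satisfy (\ref{conc}), so they are relatively compact for locally uniform convergence on $(0,\infty)$. Let $\psi$ be a limit point. In the case of $H$, we have $\varphi(sy)/s\to my$. In the case of $h$, write $Z_1$ under $\P_{\lfloor sy\rfloor}$ as a partial sum of a sequence that is iid given $f$; then $Z_1/s\to my$ a.s. In both cases Fatou's lemma gives
$$\E(\psi(my))\leq\gamma\psi(y)\qquad(y>0).$$
With $g(x)=e^{-\alpha x}\psi(e^x)$, this says that $g(S_n)$ is a nonnegative $\tP$-supermartingale, so it converges a.s. The walk is centered and non-lattice, so it visits every open interval infinitely often. Hence the continuous function $g$ is constant, equal to $g(0)=1$.
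\end{proof}

\begin{Lem}\label{uniq}
Each of the classes $\mathcal K$ and $\mathcal H$ has at most one element.
\end{Lem}

\begin{proof}
\emph{The class $\mathcal K$.} Let $h\in\mathcal K$, $1\leq k\leq N$ and $\tau=\inf\{n:Z_n>N\}$. Expectations involving $Z_\tau$ are taken on $\{\tau<\infty\}$. Put
$$\Sigma=\sum_{n\geq0}\gamma^{-n}\E_k(Z_n;\,n<\tau),\qquad Q=\E_k(\gamma^{-\tau}Z_\tau).$$
The kernel $\gamma^{-1}\P_i(Z_1=l)h(l)/h(i)$ is Markovian on $\N^*$. From every state it moves upwards with positive probability, because $\P(m>1)>0$. Its exit time from $\{1,\dots,N\}$ therefore has a finite mean. This gives $\Sigma<\infty$ and
\begin{equation}\label{stop}
h(k)=\E_k\big(\gamma^{-\tau}h(Z_\tau)\big).
\end{equation}
By the Markov property, $\gamma^{-1}\E(m)\Sigma=\Sigma-k+Q$. Thus $Q<\infty$ and $\gamma^{-1}\Sigma\leq Q/(\E(m)-\gamma)$.

Averages of identically distributed integrable variables are uniformly integrable, so
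$$\eps(K):=\sup_{i\geq1}\E_i(Z_1/i;\,Z_1/i>K)\longrightarrow0\qquad(K\to\infty).$$
Decomposing according to the last step before $\tau$, we get
$$\E_k(\gamma^{-\tau}Z_\tau;\,Z_\tau>KN)\leq\gamma^{-1}\Sigma\,\eps(K)\leq\frac{\eps(K)}{\E(m)-\gamma}\,Q .$$
So the probability measures $\pi_N=Q^{-1}\E_k(\gamma^{-\tau}Z_\tau;\,Z_\tau/N\in\cdot)$, $N\geq k$, are tight on $[1,\infty)$. Rewrite (\ref{stop}) as
$$h(k)=\frac{Qh(N)}{N}\int\frac{h(Ny)}{y\,h(N)}\,\pi_N(\mathrm dy).$$
The integrand is at most $1$ and converges locally uniformly to $y^{\alpha-1}$. By tightness, the integral is equivalent to $\int y^{\alpha-1}\pi_N(\mathrm dy)$ as $N\to\infty$. Dividing by the same relation for $k=1$, we obtain
$$h(k)=\lim_{N\to\infty}\frac{\E_k(\gamma^{-\tau}Z_\tau^\alpha)}{\E_1(\gamma^{-\tau}Z_\tau^\alpha)},$$
and the right-hand side does not involve $h$.

\smallskip
\emph{The class $\mathcal H$.} Let $H\in\mathcal H$ and $0<s<t\leq1$. Consider the chain $T_0=t$, $T_{n+1}=\varphi_n(T_n)$, and put
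$$\tau=\inf\{n:T_n<s\},\qquad\Sigma=\sum_{n\geq0}\gamma^{-n}\P(n<\tau),\qquad Q=\E(\gamma^{-\tau}).$$
Choose $\eta<1$ with $\P(m<\eta)>0$. For $w\in(0,1]$, (\ref{conc}) gives $\varphi(w)\geq w\varphi(1)$ and $H(\varphi(w))\geq\varphi(1)H(w)$. So the Markov kernel $\gamma^{-1}\P(\varphi(w)\in\mathrm dw')H(w')/H(w)$ moves from $w$ to below $\eta w$ with probability at least $\gamma^{-1}\E(\varphi(1);m<\eta)>0$. Its exit time from $[s,1]$ has a finite mean. Hence $\Sigma<\infty$ and $H(t)=\E(\gamma^{-\tau}H(T_\tau))$.

This time $\gamma^{-1}\Sigma=\Sigma-1+Q$. Using again $\varphi(w)\geq w\varphi(1)$, we get
$$\E(\gamma^{-\tau};\,T_\tau<s/K)\leq\gamma^{-1}\Sigma\,\P(\varphi(1)<1/K)\leq\frac{\P(\varphi(1)<1/K)}{1-\gamma}\,Q .$$
The probability measures $Q^{-1}\E(\gamma^{-\tau};T_\tau/s\in\cdot)$ are thus tight on $(0,1]$. By Lemma \ref{rv},
$$H(t)\sim H(s)s^{-\alpha}\,\E(\gamma^{-\tau}T_\tau^\alpha)\qquad(s\to0).$$
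Dividing by the same relation for $t=1$ determines $H(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surv} (i)]
Put $h_n(k)=u_n(k,1)/u_n(1,1)$ and interpolate linearly. These functions are admissible and $h_n(k)\leq k$. By (\ref{rec}),
$$\E_k(h_n(Z_1))=h_n(k)\,\frac{u_{n+1}(k,1)}{u_n(k,1)}.$$
Lemma \ref{ratio} and dominated convergence show that every subsequential limit belongs to $\mathcal K$. By Lemma \ref{uniq}, $h_n$ converges to the unique $h\in\mathcal K$. So $\alpha_k=h(k)$, and Lemma \ref{rv} gives the regular variation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sib}]
Retain each initial particle independently with probability $1-s$, and let $b_k$ be the number retained. Then $\E_k(1-s^{N_n})=\E(u_n(b_k,1))$, so
$$\lim_{n\to\infty}\E_k(1-s^{N_n}\mid Z_n>0)=\E\big(h(b_k)/h(k)\big).$$
By the law of large numbers, Lemma \ref{rv} and bounded convergence, this tends to $(1-s)^\alpha$ as $k\to\infty$. The announced law has p.g.f.\ $1-(1-s)^\alpha$.
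\end{proof}

\begin{proof}[Proof of Theorem \ref{yag} (i) and (ii)]
Suppose that $\mu$ has finite moments of all orders $\theta<\alpha$. The functions
$$H_n(t)=\frac{u_n(\mu,t)}{u_n(\mu,1)}=\E_\mu\big(1-(1-t)^{Z_n}\mid Z_n>0\big)$$
are admissible, with $t\leq H_n(t)\leq1$. By (\ref{rec}),
$$\E(H_n(\varphi(t)))=H_n(t)\,\frac{u_{n+1}(\mu,t)}{u_n(\mu,t)}.$$
Lemmas \ref{ratio} and \ref{uniq} show that $H_n$ converges on $[0,1]$ to the unique $H\in\mathcal H$. Lemma \ref{rv} gives $H(0+)=0$. So $G(s)=1-H(1-s)$ is a p.g.f., it solves the equation in (i), and the conditional laws converge. Any other solution also defines an element of $\mathcal H$, and therefore equals $G$.

Conversely, suppose that the conditional laws under $\P_\mu$ converge to that of $\Upsilon$. Then
$$\frac{u_{n+1}(\mu,1)}{u_n(\mu,1)}=\E(H_n(\varphi(1)))\longrightarrow\E(H(\varphi(1)))=\gamma .$$
Let $0<\theta<\alpha$ and take $b,\rho,r,v$ from Lemma \ref{blocks}. Since $\rho>\gamma$,
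$$\chi_\mu(ve^{-brj})\,(\rho e^{\theta b})^{rj}\leq u_{rj}(\mu,1)\leq C\rho^{rj}\qquad(j\geq1).$$
By monotonicity, $\chi_\mu(w)\leq Cw^\theta$ on $(0,1]$. Thus $\P_\mu(Z_0\geq k)\leq\chi_\mu(1/k)/(1-e^{-1})\leq Ck^{-\theta}$. This holds for every $\theta<\alpha$, so all moments of order less than $\alpha$ are finite.
\end{proof}

From now on, $h$ and $H$ denote the unique elements of $\mathcal K$ and $\mathcal H$. We have shown that
\begin{equation}\label{product}
u_n(k,t)/u_n(1,1)\longrightarrow h(k)H(t)\qquad(n\to\infty).
\end{equation}
Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT} gives
\begin{equation}\label{taub}
\P(\Upsilon>x)\sim H(1/x)/\Gamma(1-\alpha)\qquad(x\to\infty).
\end{equation}

\subsection{Proofs of Sections 3.1 and 3.3: the logarithmic factor}

For $\psi\in\{h,H\}$ and $y\geq0$, define
$$D_\psi(y)=\E(\psi(my))-\gamma\psi(y).$$
Both functions are nonnegative. For $h$, Jensen's inequality given $f$ shows that $D_h(k)\geq0$ at every integer $k$, and $D_h$ is concave on each interval $[k,k+1]$. For $H$, use $\varphi(t)\leq mt$ when $t\leq1$, and note that $D_H(t)\geq D_H(1)$ when $t>1$.

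\begin{Lem}\label{poisson}
The following limits exist in $(0,\infty]$:
\begin{align}
A&=\lim_{y\to\infty}\frac{h(y)}{y^\alpha\log y}=\frac{2}{\gamma\sigma^2}\int_0^\infty\frac{D_h(y)}{y^{\alpha+1}}\d y,\label{A}\\
B'&:=\lim_{t\to0}\frac{H(t)}{t^\alpha\log(1/t)}=\frac{2}{\gamma\sigma^2}\int_0^\infty\frac{D_H(t)}{t^{\alpha+1}}\d t.\label{B}
\end{align}
\end{Lem}

\begin{proof}
Put $g(x)=e^{-\alpha x}\psi(e^x)$ and
$$\Delta(x)=\tE(g(x+X))-g(x)=\gamma^{-1}e^{-\alpha x}D_\psi(e^x)\geq0 .$$
Introduce the kernel
$$\kappa(u)=\tE\big((X-u)^+\big)-(-u)^+=\tE\big((u-X)^+\big)-u^+ .$$
It is nonnegative and has integral $\sigma^2/2$. By (\ref{tilt}), it is integrable against $\max(e^{-\alpha u},e^{(1-\alpha)u})$. By (\ref{conc}), this last function dominates $g(x+u)/g(x)$.

Take $\psi=h$. Then $g(x)\leq e^{(1-\alpha)x}$, so Fubini's theorem applies and gives
\begin{equation}\label{green}
\int_\R(x-y)^+\Delta(y)\d y=\int_\R g(x+u)\kappa(u)\d u<\infty .
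\end{equation}
By Lemma \ref{rv} and dominated convergence, the right-hand side is equivalent to $\sigma^2g(x)/2$ as $x\to\infty$. The left-hand side divided by $x$ tends to $\int\Delta$, by monotone convergence on $y>0$ and dominated convergence on $y<0$. Finally $\int\Delta>0$, since the right-hand side of (\ref{green}) is positive. This proves (\ref{A}).

For $\psi=H$, we have $g(x)\leq e^{-\alpha x}$, and (\ref{green}) holds with $(y-x)^+$ in place of $(x-y)^+$. Letting $x\to-\infty$ proves (\ref{B}) in the same way.
\end{proof}

\begin{Lem}\label{nec}
If $A<\infty$ or $B'<\infty$, then (M) holds.
\end{Lem}

\begin{proof}
Primes on $h$ and $H$ denote right derivatives. Put $d=(2^\alpha-1)/2$. Concavity gives $y\psi'(y)\geq\psi(2y)-\psi(y)$. By Lemma \ref{rv}, it follows that $yh'(y)\geq dh(y)$ for large $y$, and $tH'(t)\geq dH(t)$ for small $t$.

\smallskip
\emph{Suppose $A<\infty$.} Fix $K\geq2$ with $2K^{\alpha-1}\leq d/4$. For $y$ large and $z\geq Ky$, we have
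$$\frac{h(z)}z\leq\frac{h(Ky)}{Ky}\leq\frac d4\,\frac{h(y)}y,\qquad h'(y)(z-y)\geq\frac d2\,\frac{h(y)}{y}\,z .$$
Hence there is $y_0\geq3$ such that, for all $y\geq y_0$ and $z\geq0$,
$$h(y)+h'(y)(z-y)-h(z)\geq\frac d4\,\frac{h(y)}y\,z\,\mathbf 1_{\{z\geq Ky\}} .$$
Apply this under $\P_k$ with $y=mk$ and $z=Z_1=\xi_1+\dots+\xi_k$, where the $\xi_i$ are the offspring numbers. Given $f$, the linear term has mean zero. Also $z\mathbf 1_{\{z\geq Ky\}}\geq\sum_i\xi_i\mathbf 1_{\{\xi_i\geq Ky\}}$, and this sum has conditional mean $y\,\P(\hat\xi\geq Ky\mid f)$. Using Jensen's inequality on $\{mk<y_0\}$, we get
$$D_h(k)\geq\frac d4\,\E\big(h(mk);\ y_0\leq mk\leq\hat\xi/K\big).$$
Since $D_h\geq D_h(k)/2$ on $[k,k+1/2]$, (\ref{A}) shows that $\sum_kD_h(k)k^{-\alpha-1}<\infty$. It also shows that $h(y)/(y^\alpha\log y)$ is bounded below on $[y_0,\infty)$. If $k\geq y_0e^{2|X|}$, then $mk\geq y_0$ and $\log(mk)\geq\frac12\log k$. Therefore
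$$\tE\Big(\sum_{y_0e^{2|X|}\leq k\leq\hat\xi/(Km)}\frac{\log k}k\Big)<\infty .$$
The inner sum is at least $\frac12[\log^+(\hat\xi/(Km))]^2-C(1+X^2)$. As $\tE(X^2)<\infty$, we conclude that $\tE(\log^2\hat\xi)<\infty$.

\smallskip
\emph{Suppose $B'<\infty$.} By concavity and (\ref{delta}), there is $t_0\in(0,1/3)$ such that, for $t\leq1$,
$$D_H(t)\geq\E\big(mtH'(mt)\,\delta(t)\big)\geq\frac d2\,\E\big(H(mt);\ mt\leq t_0,\ t\hat\xi\geq2\big).$$
Insert this into (\ref{B}), and use that $H(w)/(w^\alpha\log(1/w))$ is bounded below on $(0,t_0]$. Keeping only $t\leq t_0e^{-2|X|}$, we get
$$\tE\int\mathbf 1_{\{2/\hat\xi\leq t\leq t_0e^{-2|X|}\}}\,\frac{\log(1/t)}t\d t<\infty .$$
The integral is at least $\frac12[\log^+(\hat\xi/2)]^2-C(1+X^2)$, and (M) follows again.
\end{proof}

\subsection{Proofs of Sections 3.1 and 3.3: the constants}

The next proposition holds for both lattice and non-lattice $X$. In the lattice case, let $\ell_v$ be $\lambda$ times the counting measure on $v+\lambda\Z$. In the non-lattice case, let $\ell_v$ be Lebesgue measure and put $a=0$. Define
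$$\Psi(z)=e^{-\alpha z}\big(1-\exp(-e^z)\big),\qquad\Pi(v)=\int\Psi\d\ell_v,\qquad c_0=\frac1{\sigma^3}\sqrt{\frac2\pi}.$$
The substitution $w=e^z$ gives
\begin{equation}\label{fourier}
\int_\R\Psi(z)e^{-i\vartheta z}\d z=\frac{\Gamma(1-\alpha-i\vartheta)}{\alpha+i\vartheta}\neq0\qquad(\vartheta\in\R).
\end{equation}
In the non-lattice case, $\Pi\equiv\Gamma(1-\alpha)/\alpha$. In the lattice case, $\Pi$ is continuous, positive and $\lambda$-periodic, and by (\ref{fourier}) none of its Fourier coefficients vanishes. Finally, put
$$U_n(k,t)=n^{3/2}\gamma^{-n}u_n(k,t),\qquad\omega(k,t)=(kt)^\alpha(1+\log k)(1+\log(1/t)).$$

\begin{Pte}\label{two}
(i) We have $U_n(k,t)\leq C\omega(k,t)$ for all $n,k\geq1$ and $t\in(0,1]$.

(ii) If (M) holds, then
$$\lim_{k\to\infty,\ t\to0}\ \limsup_{n\to\infty}\Big|\frac{U_n(k,t)}{\omega(k,t)}-c_0\,\Pi\big(\log(kt)+na\big)\Big|=0 .$$
\end{Pte}

\begin{proof}
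We use the estimates (\ref{R1})--(\ref{R3}) of the Appendix. Put $x=\log k$, $y=\log(1/t)$ and
$$\zeta=x-y+S_n,\qquad Y=e^{-\alpha\zeta}\chi_k(\Phi_n(t)),\qquad\eps_n=(1+x)(1+y)n^{-3/2}.$$
Then $U_n/\omega=\tE(Y)/\eps_n$. For $J\geq1$ and $b\in\R$, let $E_b=\{x+L_n\geq b,\ |\zeta|\leq J\}$.

\smallskip
STEP 1: tails. By (\ref{first}), $\chi_k(\Phi_n(t))\leq\min(1,e^\zeta,e^{x+L_n})$. This minimum is at most $\exp(\theta\zeta-(1-\theta)(x+L_n)^-)$ for every $\theta\in[0,1]$. Put $\beta=\min(\alpha,(1-\alpha)/2)$ and choose $\theta=\alpha\pm\beta$ according to the sign of $\zeta$. This yields
$$Y\leq\exp\big(-\beta|\zeta|-\beta(x+L_n)^-\big).$$
For $j\geq0$ and $z\in\Z$, (\ref{R1}) gives
$$\tP\big(x+L_n\geq-j,\ \zeta\in[z,z+1]\big)\leq C(1+j+|z|)^2\eps_n .$$
Summing over $j$ and $z$ proves (i). It also shows that
\begin{equation}\label{tails}
\tE(Y;E_{-J}^c)\leq\eta(J)\,\eps_n,
\end{equation}
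where $\eta(J)\to0$ as $J\to\infty$ and $\eta$ does not depend on $n,k,t$.

\smallskip
STEP 2: main term. For $k\geq e^J$ and $|z|\leq J$, put $\Psi_k(z)=e^{-\alpha z}\chi_k(e^z/k)\leq1$. Then $\Psi_k\to\Psi$ uniformly on $[-J,J]$. Apply (\ref{R3}) with starting point $x-b$. For fixed $b$ and $J$, we get
\begin{equation}\label{main}
\lim_{x,y\to\infty}\limsup_{n\to\infty}\Big|\frac{\tE(\Psi_k(\zeta);E_b)}{\eps_n}-c_0\int_{[-J,J]}\Psi\d\ell_{x-y+na}\Big|=0 .
\end{equation}
The integral differs from $\Pi(x-y+na)$ by a quantity that tends to $0$ as $J\to\infty$, uniformly in $x,y,n$. On $\{|\zeta|\leq J\}$ we have $Y\leq\Psi_k(\zeta)$. So (\ref{tails}) and (\ref{main}), with $b=-J$, give the upper bound in (ii).

\smallskip
STEP 3: lower bound. Put $t_i=\varphi_i\circ\dots\circ\varphi_{n-1}(t)$ for $i<n$, and $t_n=t$. Let $\delta_i$ be the function $\delta$ built from $f_i$. Then
$$\Phi_n(t)=te^{S_n}\prod_{i<n}\big(1-\delta_i(t_{i+1})\big)\geq te^{S_n}(1-\Lambda),\qquad\Lambda:=\sum_{i<n}\delta_i(t_{i+1}).$$
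By concavity of $\chi_k$, we have $Y\geq\Psi_k(\zeta)-\Lambda$ on $E_b$. We claim that for $n\geq4$ and $x,y\geq b\geq0$,
\begin{equation}\label{err}
\tE(\Lambda;E_b)\leq C_J\,\eps_n\sum_{w=0}^\infty\tE\big((1+w+|X|)\min(1,e^{J-b-w}\hat\xi)\big).
\end{equation}

To prove this, split the $i$th term of $\Lambda$ according to the integer $w\geq0$ such that $x-b+S_{i+1}\in[w,w+1)$. On $E_b$,
$$t_{i+1}\leq te^{S_n-S_{i+1}}\leq e^{J-b-w}.$$
So (\ref{delta}) bounds $\delta_i(t_{i+1})$ by $\E(\min(1,e^{J-b-w}\hat\xi_i)\mid f_i)$, where $\hat\xi_i$ is built from $f_i$. Given $f_i$, the probability of $E_b$ with this value of $w$ is at most $p_i(X_i)\,p'_{n-i-1}$, where
\begin{align*}
p_i(z)&=\tP\big(x-b+L_i\geq0,\ x-b+S_i\in[w-z,w-z+1]\big),\\
p'_j&=\tP\big(w+1+L_j\geq0,\ w+1+S_j\in[y-b-J,\,y-b+J+1]\big).
\end{align*}
For $i\leq n/2$, (\ref{R1}) gives $p'_{n-i-1}\leq C_J(1+w)(1+y)n^{-3/2}$, while (\ref{R2}) gives $\sum_ip_i(z)\leq C(1+x)$. For $i>n/2$, (\ref{R1}) gives $p_i(z)\leq C(1+x)(1+w+|z|)n^{-3/2}$, while (\ref{R2}) gives $\sum_jp'_j\leq C_J(1+y)$. Hence
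$$\sum_{i<n}p_i(z)\,p'_{n-i-1}\leq C_J(1+w+|z|)\,\eps_n .$$
The law of $(X_i,\hat\xi_i)$ does not depend on $i$, so (\ref{err}) follows.

For $b\geq J$, the sum in (\ref{err}) is at most $C\,\tE\big((1+\log\hat\xi+|X|)(1+\log\hat\xi)\big)$. This is finite by (M) and the Cauchy--Schwarz inequality. By dominated convergence, the sum tends to $0$ as $b\to\infty$. Now write
$$\tE(Y)\geq\tE(\Psi_k(\zeta);E_b)-\tE(\Lambda;E_b).$$
Use (\ref{main}) and (\ref{err}), then let $b\to\infty$, and finally $J\to\infty$. This gives the lower bound in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{surv} (ii), (iii) and Theorem \ref{yag} (iii)]
Let $X$ be non-lattice. By Lemma \ref{poisson} and (\ref{taub}), the limits $A$ and $B=B'/\Gamma(1-\alpha)$ exist in $(0,\infty]$. By Lemma \ref{rv} and (\ref{taub}), the tail of $\Upsilon$ is regularly varying with index $-\alpha$.

Suppose that (M) fails. Then $A=B=\infty$ by Lemma \ref{nec}. By (\ref{product}) and Proposition \ref{two} (i),
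$$\limsup_{n\to\infty}U_n(1,1)\leq C\,\frac{k^\alpha(1+\log k)}{h(k)}\qquad(k\geq1).$$
Letting $k\to\infty$ gives $c=0$.

Suppose that (M) holds, and let $\eps>0$ be small. By (\ref{product}) and Proposition \ref{two} (ii), when $k$ and $1/t$ are large, all limit points in $n$ of
$$U_n(1,1)\,\frac{h(k)H(t)}{\omega(k,t)}$$
lie within $\eps$ of $c_0\Gamma(1-\alpha)/\alpha$. So the upper and lower limits of $U_n(1,1)$ are positive and finite, and their ratio is arbitrarily close to $1$. Thus $c$ exists in $(0,\infty)$. Letting $k\to\infty$ and $t\to0$, we obtain $cAB'=c_0\Gamma(1-\alpha)/\alpha$. Since $A$ and $B'$ are positive, both are finite, and $ABc=c_0/\alpha$.
\end{proof}

\subsection{Proofs of Section 3.4}

\begin{proof}[Proof of Theorem \ref{lat}]
Let $\underline U$ and $\overline U$ be the lower and upper limits of $U_n$ as $n\to\infty$. Proposition \ref{two} gives
\begin{equation}\label{order}
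C^{-1}\omega(k,t)\leq\underline U(k,t)\leq\overline U(k,t)\leq C\omega(k,t).
\end{equation}
The lower bound is first obtained for $k\geq k_1$ and $t\leq t_1$, with suitable $k_1$ and $t_1$. It extends to all $(k,t)$ because $u_n$ is nondecreasing in $t$ and $u_n(k,t)\geq u_n(k_1,t)/k_1$. Taking $t=1$ proves (i).

\smallskip
\emph{Existence of the limits in (ii).} We may take $a=0$. Write $\omega(k,t)=\omega_1(k)\omega_2(t)$, with $\omega_1(k)=k^\alpha(1+\log k)$ and $\omega_1(0)=0$. Fix $k$ and $t$. Let $Z_r$ have its law under $\P_k$, and let $T_r$ be an independent copy of $\Phi_r(t)$. Fatou's lemma in (\ref{rec}), together with (\ref{order}), gives
\begin{equation}\label{bdd}
\gamma^{-r}\E(\omega_1(Z_r))\leq C\omega_1(k),\qquad\gamma^{-r}\E(\omega_2(T_r))\leq C\omega_2(t)\qquad(r\geq1).
\end{equation}
Moreover, $u_{n+2r}(k,t)=\E(u_n(Z_r,T_r))$. By Proposition \ref{two} (i) and (\ref{bdd}), Fatou's lemma applies here in both directions. Thus $\Theta=\overline U-\underline U$ satisfies
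$$\Theta(k,t)\leq\gamma^{-2r}\,\E\big(\Theta(Z_r,T_r)\big).$$
Let $\eps>0$. By Proposition \ref{two} (ii), there are $k_0$ and $t_0$ such that $\Theta\leq\eps\omega$ on $[k_0,\infty)\times(0,t_0]$. Everywhere, $\Theta\leq C\omega$. Using (\ref{bdd}), we get
$$\Theta(k,t)\leq C\eps\,\omega(k,t)+C'\gamma^{-r}\big[\P_k(0<Z_r<k_0)+\P(T_r>t_0)\big],$$
where $C'$ does not depend on $r$. The bracket is at most $u_r(k,1)+u_r(1,t)/t_0=O(r^{-3/2}\gamma^r)$. Letting $r\to\infty$ and then $\eps\to0$ gives $\Theta=0$.

So $U_n$ converges to a positive function $U$, and $U(k,0+)=0$ by (\ref{order}). Hence $\alpha_k$ and $\Upsilon_k$ exist, and
$$\E\big(1-(1-t)^{\Upsilon_k}\big)=U(k,t)/U(k,1).$$

\emph{Dependence on $k$ in (ii).} Suppose that all the $\Upsilon_k$ have the same law. Then
$$U(k,t)U(k',t')=U(k',t)U(k,t')$$
for all $k,k',t,t'$. The function $\omega$ satisfies the same identity. Fix $v,w\in\R$, take $t=1/k$, $k'=\lfloor e^vk\rfloor$ and $t'=e^w/k$, and let $k\to\infty$. Proposition \ref{two} (ii) gives
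$$\Pi(0)\,\Pi(v+w)=\Pi(v)\,\Pi(w).$$
So $\log(\Pi/\Pi(0))$ is additive and bounded, and therefore zero. This contradicts (\ref{fourier}).

\smallskip
\emph{Proof of (iii).} Suppose that the conditional laws converge for infinitely many $k$. For such $k$, the ratio $U_n(k,t)/U_n(k,t')$ converges for all $t,t'\in(0,1]$. Choose $n_j\to\infty$ with $n_ja\to0$ modulo $\lambda$. Take $t=e^v/k$ and $t'=1/k$, compare the limits along $(n_j)$ and $(n_j+1)$, and let $k\to\infty$. Proposition \ref{two} (ii) gives
$$\frac{\Pi(v)}{\Pi(0)}=\frac{\Pi(v+a)}{\Pi(a)}\qquad(v\in\R).$$
Integrating over a period shows that $\Pi(a)=\Pi(0)$, so $\Pi(\cdot+a)=\Pi$. The first Fourier coefficient of $\Pi$ is nonzero, and hence $e^{2\pi ia/\lambda}=1$. The lattice is thus centered, a contradiction.
\end{proof}

\section{Appendix: the centered walk above a barrier}

We collect the estimates used in Section 4.3. They concern $(S_n)$ under $\tP$, which by (\ref{tilt}) is centered and has moments of all orders.

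First, for $x,y\geq0$ and $n\geq1$, Lemma 2.2 of \cite{AS} gives
\begin{equation}\label{R1}
\tP\big(x+L_n\geq0,\ x+S_n\in[y,y+1]\big)\leq C(1+x)(1+y)n^{-3/2}.
\end{equation}

Second, for $x,y\geq0$,
\begin{equation}\label{R2}
\sum_{n\geq0}\tP\big(x+L_n\geq0,\ x+S_n\in[y,y+1]\big)\leq C\big(1+\min(x,y)\big).
\end{equation}
To see this, split the path at its first minimum. By duality, the sum equals
$$\int_{[0,x]}\mathcal U^+\big([y-x+v,\,y-x+v+1]\big)\,\mathcal U^-(\mathrm dv),$$
where $\mathcal U^+$ and $\mathcal U^-$ are the renewal measures on $[0,\infty)$ of the weak ascending and strict descending ladder heights. Both give bounded mass to unit intervals, and only $v\geq x-y-1$ contributes.

Third, we need the conditioned local limit theorem. There are nondecreasing functions $V$ and $\check V$ on $[0,\infty)$, with $V(x)\sim\check V(x)\sim x$ as $x\to\infty$, that have the following property. For every $x\geq0$ and every continuous function $\psi$ on a compact interval $I\subset(0,\infty)$, as $n\to\infty$,
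\begin{equation}\label{R3}
n^{3/2}\,\tE\big(\psi(x+S_n);\ x+S_n\in I,\ x+L_n\geq0\big)=c_0V(x)\int_I\psi\,\check V\d\ell_{x+na}+o(1).
\end{equation}
For any lattice, centered or not, this follows from Theorem 3.1 of \cite{GX}. For the non-lattice case, see Section 4 of \cite{GX}, or Proposition 2.1 of \cite{ABKV}. The latter gives the Laplace transform version, and the constant $c_0$ is recovered from the fact that the product of the two mean ladder heights is $\sigma^2/2$.

\end{document}
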